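\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{setup}{Setup}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\pcf}{pcf}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cl}{cl}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\s}{\subseteq}
\newcommand{\res}{\mathbin{\upharpoonright}}

\title[Fresh sequences over HOD]{Fresh sequences and the first disagreement between HOD and $V$}
\author{Claude}
\date{Autonomous unpublished manuscript}

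\begin{document}

\begin{abstract}
We prove the following in ZFC. (1) The least ordinal with a subset outside $\HOD$ is never a singular cardinal of uncountable cofinality. This removes the cardinal arithmetic hypothesis from a theorem of Benhamou, Cummings, Goldberg, Hayut and Poveda, and answers a question of theirs. (2) More generally, if $\mu$ is regular and uncountable and some $\mu$-sequence is fresh over $\HOD$, then so is some subset of $\mu$. (3) $\HOD$ contains all $\chi$-sequences from $\lambda$ as soon as it contains all $\omega$-sequences from $\lambda$ and all subsets of $\chi$. (4) If $\HOD$ covers countable sets, then it covers every infinite set of ordinals $X$ by a set of size at most $(|X|^{\aleph_0})^+$. The first three results need only $\mathrm{ZF}+\mathrm{DC}$.
\end{abstract}

\maketitle

\section{Introduction}

A compactness theorem at a cardinal $\kappa$ says that a property which holds everywhere below $\kappa$ must hold at $\kappa$ as well. The model for such results is Silver's theorem \cite{Silver} that the Generalized Continuum Hypothesis cannot first fail at a singular cardinal of uncountable cofinality.

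\smallskip

Ordinal definability obeys laws of the same kind. Shelah \cite{Sh497} proved that if $\kappa$ is a singular strong limit cardinal of uncountable cofinality, then all subsets of $\kappa$ are ordinal definable from a single one. Cummings, Friedman, Magidor, Rinot and Sinapova \cite{CFMRS} showed that this can fail at countable cofinality. Goldberg and Poveda \cite{GP} proved that a singular cardinal of uncountable cofinality is singular in $\HOD$ whenever stationarily many smaller ordinals are.

\smallskip

Recently, Benhamou, Cummings, Goldberg, Hayut and Poveda \cite{BCGHP} studied the cardinal
$$\Delta(\HOD,V):=\min\{\kappa\mid \Pow(\kappa)\nsubseteq\HOD\},$$
which is defined when $V\neq\HOD$. It can be any regular cardinal, and they showed from a measurable cardinal that it can be $\aleph_\omega$. They also proved that it cannot be a singular cardinal $\kappa$ of uncountable cofinality \emph{satisfying $2^{\cf(\kappa)}<\kappa$} \cite[Theorem~1.2]{BCGHP}. By an observation of Z.~You recorded in the same paper, one may assume instead that $\HOD$ computes the successor of $2^{\cf(\kappa)}$ correctly. Whether any hypothesis is needed is \cite[Question~6.1]{BCGHP}. We show that none is.

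\begin{theorem}\label{thm:delta}
If $\kappa$ is a singular cardinal of uncountable cofinality and $\Pow(\alpha)\s\HOD$ for all $\alpha<\kappa$, then $\Pow(\kappa)\s\HOD$. Thus $\Delta(\HOD,V)$ is either regular or of countable cofinality.
\end{theorem}

The set $\Pow(\alpha)$ has an ordinal definable well-ordering exactly when $\Pow(\alpha)\s\HOD$, so the arithmetic hypothesis can be dropped from \cite[Theorem~1.3]{BCGHP} too.

\smallskip

Theorem~\ref{thm:delta} is a special case of a result that does not mention singular cardinals. Following Hamkins \cite{Hamkins}, call a sequence \emph{fresh} over an inner model if it is not in the model but all its proper initial segments are. A subset of an ordinal is fresh if its characteristic function is. Our main theorem is the following.

\begin{theorem}\label{thm:fresh}
Let $\mu$ be a regular uncountable cardinal. If some sequence of length $\mu$ is fresh over $\HOD$, then some subset of $\mu$ is fresh over $\HOD$.
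\end{theorem}

This yields an exact criterion for the closure of $\HOD$ under sequences.

\begin{theorem}\label{thm:closure}
For all ordinals $\chi\geq\omega$ and $\lambda\geq 2$,
$${}^{\chi}\lambda\s\HOD\quad\Longleftrightarrow\quad {}^{\omega}\lambda\s\HOD\ \text{ and }\ \Pow(\chi)\s\HOD.$$
\end{theorem}

Hence the least length of a sequence of ordinals outside $\HOD$ is either $\omega$ or $\Delta(\HOD,V)$. Prikry forcing shows that Theorem~\ref{thm:fresh} can fail for $\mu=\omega$. Nor can $\HOD$ be replaced by an arbitrary inner model in any of the three theorems. Indeed, \cite[\S5]{BCGHP} produces two models with the same $\omega$-sequences of ordinals and the same bounded subsets of a singular $\kappa$ of cofinality $\omega_1$, but with different subsets of $\kappa$.

\smallskip

Our proofs allow a parameter and use only Dependent Choice (DC). Shelah \cite{Sh835} proved in $\mathrm{ZF}+\mathrm{DC}$ that if $[\lambda]^{\aleph_0}$ is well-orderable for every $\lambda$ and $\Pow(\Pow(\chi))$ is well-orderable, then so is every $[\lambda]^\chi$. We reduce these hypotheses to the ones that are plainly necessary.

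\begin{theorem}[$\mathrm{ZF}+\mathrm{DC}$]\label{thm:zf}
For all ordinals $\chi\geq\omega$ and $\lambda\geq2$, the set ${}^\chi\lambda$ is well-orderable if and only if ${}^\omega\lambda$ and $\Pow(\chi)$ are.
\end{theorem}

The second part of the paper is about covering. Magidor showed that countable covering implies full covering for inner models that satisfy GCH and compute cofinalities correctly (see \cite[Theorem~2.33]{AM}). For $\HOD$ we prove an approximate version with neither assumption.

\begin{theorem}\label{thm:cover}
Let $\chi$ be an infinite cardinal with $\chi^{\aleph_0}=\chi$, and let $\lambda$ be an ordinal. If every countable subset of $\lambda$ is contained in a member of $\HOD$ of size at most $\chi^+$, then so is every subset of $\lambda$ of size at most $\chi$.
\end{theorem}

As a consequence, the hypotheses $2^\chi<\kappa$ in the compactness theorems for covering \cite[Theorems~1.5 and~4.5]{BCGHP} can be weakened to $\chi^{\aleph_0}<\kappa$ (Corollary~\ref{cor:singular}). We have not been able to remove them altogether. We also extend a covering theorem of Goldberg \cite{Goldberg} from strong limit cardinals to all limit cardinals (Corollary~\ref{cor:compact}). Related results on covering numbers without choice appear in \cite[\S2]{Sh1005}.

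\smallskip

Let us indicate what is new in the proof of Theorem~\ref{thm:fresh}. The argument of \cite{BCGHP}, which follows Shelah, sorts the candidate sets by their Galvin--Hajnal rank. Up to $2^\mu$ of them may share a rank, because functions on $\mu$ need not be comparable, and this is where the arithmetic hypothesis enters. We use the pcf theory of $\HOD$ on the \emph{proper initial segments} of $\mu$ to isolate a family of functions whose comparisons all lie in one superatomic Boolean algebra. On an atom of a suitable quotient the family is well-ordered, so its members are definable modulo an ideal. A closure operation of Shelah then removes the ideal.

\smallskip

Section~\ref{sec:prelim} collects the tools. Theorems~\ref{thm:delta}--\ref{thm:zf} are proved in Section~\ref{sec:fresh}, and Theorem~\ref{thm:cover} in Section~\ref{sec:cover}. Section~\ref{sec:open} lists what remains open.

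\section{Preliminaries}\label{sec:prelim}

In Sections~\ref{sec:prelim} and~\ref{sec:fresh} we work in $\mathrm{ZF}+\mathrm{DC}$. Fix a set $w$. From now on \emph{definable} means definable in $V$ from $w$ and ordinals, and $M$ is the class of hereditarily definable sets. Thus $M=\HOD$ when $w=\emptyset$. We prove our theorems for $M$.

Recall that $M$ is an inner model of ZFC with a definable well-ordering, to which the word \emph{first} will refer. Every member of $M$ is definable, and every definable subset of $M$ belongs to $M$. Cardinalities and cofinalities without a superscript are computed in $V$.

For ordinal-valued functions $f,g$ with a common domain, $f<g$ and $f\leq g$ are meant pointwise. We write $\{f<g\}$ for $\{i\mid f(i)<g(i)\}$, and similarly for other relations. If $J$ is an ideal, $f<_Jg$ means $\{g\leq f\}\in J$, and $\leq_J$ and $=_J$ are defined likewise. A \emph{$\sigma$-ideal} is an ideal closed under countable unions. If $J$ is a proper $\sigma$-ideal, then $<_J$ is well-founded by DC.

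\begin{definition}\label{def:dom}
Let $\langle\rho_i\mid i\in A\rangle\in M$ be a sequence of limit ordinals. Put $\Pi=\prod_{i\in A}\rho_i$ and $\Pi^M=\Pi\cap M$. A function $k\in\Pi$ is \emph{countably dominated} if $A$ is the union of countably many sets of the form $\{k\leq f\}$ with $f\in\Pi^M$.
\end{definition}

If $k$ is not countably dominated, then these sets generate a proper $\sigma$-ideal $J$, and $f<_Jk$ for all $f\in\Pi^M$.

\smallskip

We need only the basic theorems of pcf theory, which will be applied inside $M$. Given regular cardinals $\langle\rho_i\mid i\in b\rangle$ and $c\s b$, let $\pcf(c)$ be the set of cofinalities of the ultraproducts $\prod_{i\in c}\rho_i/U$, for $U$ an ultrafilter on $c$. Note that $\pcf(c\cup c')=\pcf(c)\cup\pcf(c')$ and $\pcf(\emptyset)=\emptyset$.

\begin{fact}[Shelah; ZFC]\label{fact:pcf}
Let $\langle\rho_i\mid i\in b\rangle$ be infinite regular cardinals greater than $2^{|b|}$.
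\begin{enumerate}
\item $|\pcf(b)|\leq 2^{|b|}$, and $\pcf(c)$ has a largest element for every nonempty $c\s b$.
\item Let $\theta\in\pcf(b)$, and let $N$ be the ideal $\{c\s b\mid\theta\notin\pcf(c)\}$. Then $\prod_{i\in b}\rho_i$ has a \emph{scale} modulo $N$, that is, a $<_N$-increasing and $<_N$-cofinal sequence.
\end{enumerate}
\end{fact}

See \cite[Chapter~24]{Jech} or \cite[\S\S3--4]{AM}. In the usual notation, $N$ is generated by $J_{<\theta}$ and the complement of the generator $B_\theta$. These sources treat sets of cardinals. Repetitions are harmless, since the functions whose value at $i$ depends only on $\rho_i$ are pointwise cofinal in the product.

\smallskip

The next lemma rests on a closure operation due to Shelah (\cite{Sh835} and \cite[\S0]{Sh1005}), and its proof is his well-foundedness argument. Let $\mathcal U\in M$ be a family of subsets of an ordinal $\lambda$. For $v\s\lambda$, let $u(v)$ be the first $u\in\mathcal U$ such that $v\setminus u$ is finite, or $\emptyset$ if there is none. For $Z\s\lambda$ put
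$$\cl(Z):=Z\cup\bigcup\{u(v)\mid v\s Z\text{ is countable}\}.$$

\begin{lemma}[Selection]\label{lem:selection}
Let $\mathcal F$ be a definable family of subsets of $\lambda$ closed under binary intersections. Suppose that $Z_0\in\mathcal F$ and that every countable subset of $Z_0$ is contained in a member of $\mathcal U$. Then there are $Z\in\mathcal F$ and $W\in M$ with $Z\s W\s\cl(Z_0)$.
\end{lemma}

\begin{proof}
The set $W=\bigcap_{Z\in\mathcal F}\cl(Z)$ is definable, so it is in $M$. Suppose that it contains no member of $\mathcal F$. Since $\cl$ is monotone, we can choose $Z_0\supseteq Z_1\supseteq\cdots$ in $\mathcal F$ and $\beta_n\in Z_n\setminus\cl(Z_{n+1})$. The $\beta_n$ are distinct. The sets $v_m=\{\beta_n\mid n\geq m\}\s Z_m$ differ finitely from one another, so $u(v_m)=u(v_0)$ for all $m$. Take $n$ with $\beta_n\in u(v_0)$. Then $\beta_n\in u(v_{n+1})\s\cl(Z_{n+1})$, a contradiction.
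\end{proof}

Finally, we isolate the step that leads from domination to covering. It comes from the proof of Shelah's cov vs.\ pp theorem \cite[Chapter~II, \S5]{ShelahBook}; compare \cite[\S2]{Eisworth}.

\begin{lemma}[Descent]\label{lem:descent}
Let $g$ be an ordinal-valued function on a set $X$. Let $\mathcal H$ be a set of ordinal-valued functions on $X$ containing some $h_0\geq g$. Suppose that for each $h\in\mathcal H$, the set $\{g<h\}$ is a countable union of sets $\{g\leq f<h\}$ with $f\in\mathcal H$. Then $X$ is a countable union of sets $\{g=h\}$ with $h\in\mathcal H$.
\end{lemma}

\begin{proof}
By DC there is a countable $\mathcal H_0\s\mathcal H$ that contains $h_0$ and contains witnesses to the hypothesis for each of its members. Given $x\in X$, choose $h\in\mathcal H_0$ with $h(x)\geq g(x)$ and $h(x)$ as small as possible. Then $h(x)=g(x)$.
\end{proof}

\section{Fresh sequences and the first point of disagreement}\label{sec:fresh}

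The following assumptions are in force until Theorem~\ref{thm:fresh} has been proved.

\begin{setup}\label{setup:fresh}
$\mu$ is a regular uncountable cardinal, and no subset of $\mu$ is fresh over $M$. We put $\nu:=(2^\mu)^M$. A function with domain $\mu$ is \emph{amenable} if all its proper initial segments belong to $M$.
\end{setup}

We must show that every amenable function is in $M$. Note that a function is amenable if each of its proper initial segments can be computed in $M$ from proper initial segments of finitely many amenable functions. In particular, if $f$ and $g$ are amenable and ordinal-valued, then $\{f<g\}$ and $\{f=g\}$ belong to $M$.

\subsection{Amenable functions}

\begin{lemma}\label{lem:small}
Every amenable function $g\colon\mu\to\nu$ belongs to $M$.
\end{lemma}

\begin{proof}
Fix an injection $t\colon\nu\to\Pow(\mu)^M$ in $M$. Let $A\s\mu$ be the image of $\{(i,j)\mid j\in t(g(i))\}$ under G\"odel pairing. For $\alpha<\mu$, the set $A\cap\alpha$ can be computed from $t$ and $g\res\alpha$. Hence $A\in M$, and so $g\in M$.
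\end{proof}

The next proof adapts the stationary splitting argument used by Goldberg \cite[\S2]{Goldberg}; see also \cite{GP}.

\begin{lemma}\label{lem:bounded}
If $\rho>\mu$ is regular in $M$, then every amenable function from $\mu$ to $\rho$ is bounded in $\rho$.
\end{lemma}

\begin{proof}
Suppose that $e_0$ is a counterexample. Put $e(0)=0$ and $e(i+1)=\max\{e(i),e_0(i)\}+1$, and take suprema at limits. Then $e$ is amenable, so its values lie below $\rho$. It is also increasing, continuous and cofinal in $\rho$.

Any two amenable increasing continuous cofinal maps $\mu\to\rho$ agree on a club of $\mu$, and the set on which they agree is in $M$. Moreover $e^{-1}[B]\in M$ for all $B\in\Pow(\rho)^M$. Therefore
$$\mathcal S:=\{B\in\Pow(\rho)^M\mid M\models\text{``$e^{-1}[B]$ is stationary in $\mu$''}\}$$
does not depend on the choice of such a map $e$. So $\mathcal S$ is definable and belongs to $M$.

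In $M$, let $E$ be the set of $\xi<\rho$ of cofinality $\omega$, choose a cofinal map $s_\xi\colon\omega\to\xi$ for each $\xi\in E$, and put
$$B(n,\alpha):=\{\xi\in E\mid s_\xi(n)\geq\alpha\}.$$
Note that $e(i)\in E$ whenever $\cf^M(i)=\omega$.

We claim that for some $n$ we have $B(n,\alpha)\in\mathcal S$ for all $\alpha<\rho$. Otherwise, as $\mathcal S\in M$ and $\rho$ is regular there, a single $\alpha<\rho$ satisfies $B(n,\alpha)\notin\mathcal S$ for all $n$. Every sufficiently large $i<\mu$ with $\cf^M(i)=\omega$ has $e(i)\in B(n,\alpha)$ for some $n$. The map sending $i$ to the least such $n$ is in $M$ by Lemma~\ref{lem:small}. So in $M$ it is constant on a stationary set, a contradiction.

Fix $n$ as in the claim, and let $\alpha<\rho$. For each limit ordinal $i\in e^{-1}[B(n,\alpha)]$ there is a least $j<i$ with $s_{e(i)}(n)<e(j)$. This regressive map is in $M$ by Lemma~\ref{lem:small}. Fodor's lemma in $M$ now gives $\beta<\rho$ with $B(n,\alpha)\setminus B(n,\beta)\in\mathcal S$.

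Working in $M$, we can therefore build an increasing sequence $\langle\alpha_\zeta\mid\zeta<\mu^{+M}\rangle$ in $\rho$ such that each $B_\zeta:=B(n,\alpha_\zeta)\setminus B(n,\alpha_{\zeta+1})$ is in $\mathcal S$. These sets are pairwise disjoint and all of them meet $\ran(e)$. Send $i<\mu$ to the $\zeta$ with $e(i)\in B_\zeta$, or to $0$ if there is none. This is an amenable map of $\mu$ onto $\mu^{+M}\leq\nu$. By Lemma~\ref{lem:small} it belongs to $M$, which is absurd.
\end{proof}

\begin{lemma}\label{lem:thin}
Let $\mathcal F$ be a definable family of subsets of an ordinal $\lambda$, closed under binary intersections. Suppose that $\langle Y_\alpha\mid\alpha<\mu\rangle$ is amenable and $\s$-increasing, that $|Y_\alpha|^M\leq\mu$ for all $\alpha$, and that $\bigcup_{\alpha<\mu}Y_\alpha\in\mathcal F$. Then some member of $\mathcal F$ is contained in a set $W\in M$ with $|W|^M\leq\nu$.
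\end{lemma}

\begin{proof}
Let $\mathcal U=([\lambda]^{\leq\mu})^M$ and $Z_0=\bigcup_\alpha Y_\alpha$. Every countable subset of $Z_0$ lies inside some $Y_\alpha$. So Lemma~\ref{lem:selection} gives a set $W\in M$ that contains a member of $\mathcal F$ and satisfies $W\s\cl(Z_0)$.

The restriction of $u(\cdot)$ to $\Pow(\lambda)^M$ is definable, so it is in $M$. Hence the sets
$$Y^*_\alpha:=Y_\alpha\cup\bigcup\{u(y)\mid y\in\Pow(Y_\alpha)^M\}$$
form an amenable sequence, and $|Y^*_\alpha|^M\leq\nu$. Let $v\s Y_\alpha$, and put $y=u(v)\cap Y_\alpha\in M$. Since $v\setminus y$ is finite and $y\s u(v)$, we have $u(v)=u(y)$. It follows that $W\s\cl(Z_0)\s\bigcup_\alpha Y^*_\alpha$.

If $M$ contained an injection $t\colon\nu^{+M}\to W$, then $\alpha\mapsto\sup t^{-1}[Y^*_\alpha]$ would be an amenable unbounded map into $\nu^{+M}$. This contradicts Lemma~\ref{lem:bounded}.
\end{proof}

\subsection{Domination}

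The following proposition is the heart of the proof.

\begin{proposition}\label{prop:dom}
Let $\langle\rho_i\mid i<\mu\rangle\in M$ be a sequence of $M$-regular cardinals greater than $\nu$, and let $\Pi=\prod_{i<\mu}\rho_i$. Then every amenable $k\in\Pi$ is countably dominated.
\end{proposition}

\begin{proof}
Throughout, $\pcf$ is computed in $M$. Working there, apply Fact~\ref{fact:pcf} to $\langle\rho_i\mid i<j\rangle$ for each $j<\mu$. For $\theta\in\pcf(j)$ let
$$N_{j,\theta}:=\{c\in\Pow(j)^M\mid\theta\notin\pcf(c)\},$$
and choose a scale modulo $N_{j,\theta}$, which we call the \emph{$(j,\theta)$-scale}. In $M$ there are at most $\nu$ pairs $(j,\theta)$, and each $\rho_i$ is regular and greater than $\nu$. So $M$ contains a map $\Gamma\colon\Pi^M\to\Pi^M$ such that for every $f\in\Pi^M$ we have $f<\Gamma(f)$, and for every pair $(j,\theta)$,
\begin{equation}\label{eq:gamma}
f\res j<_{N_{j,\theta}}s<\Gamma(f)\res j\quad\text{for some $s$ in the $(j,\theta)$-scale.}\tag{$*$}
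\end{equation}

By a \emph{chain} we mean an amenable sequence $\langle p_\alpha\mid\alpha<\mu\rangle$ of members of $\Pi^M$ such that $p_{\alpha+1}\geq\Gamma(p_\alpha)$ for all $\alpha$, and $p_\alpha=\sup_{\beta<\alpha}p_\beta$ for limit $\alpha$. Its \emph{limit} is the pointwise supremum $p=\sup_{\alpha<\mu}p_\alpha$. For each $i$, the map $\alpha\mapsto p_\alpha(i)$ is amenable, increasing and continuous. Hence $p(i)<\rho_i$ by Lemma~\ref{lem:bounded}, $\cf(p(i))=\mu$, and $\{p_\alpha(i)\mid\alpha<\mu\}$ is a club in $p(i)$. Let $\mathcal G\s\Pi$ be the set of limits of chains. It is definable.

\begin{claim}\label{cl:cofinal}
For every amenable $k\in\Pi$ there is $p\in\mathcal G$ with $k\leq p$. If $k\in M$, we can take $p\in M$.
\end{claim}

\begin{proof}[Proof of claim]
Let $p_0=0$ and take suprema at limits. Obtain $p_{\alpha+1}$ from $\Gamma(p_\alpha)$ by raising its value at the coordinate $\alpha$ to $k(\alpha)$, if it is smaller than that. The first $j$ steps of this recursion can be carried out in $M$ from $k\res j$. If $k\in M$, then so can the whole recursion.
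\end{proof}

Let $\mathcal A$ be the family of all $C\in\Pow(\mu)^M$ such that
$$\pcf(C\cap j)\cap\pcf(j\setminus C)=\emptyset\quad\text{for all }j<\mu.$$
Equivalently, for every pair $(j,\theta)$, one of $C\cap j$ and $j\setminus C$ lies in $N_{j,\theta}$. Thus $\mathcal A$ is a Boolean algebra of subsets of $\mu$.

\begin{claim}\label{cl:compare}
If $p,q\in\mathcal G$, then $\{p<q\}\in\mathcal A$.
\end{claim}

\begin{proof}[Proof of claim]
Let $p$ and $q$ be the limits of chains $\langle p_\alpha\rangle$ and $\langle q_\alpha\rangle$. Put $C=\{p<q\}$ and fix $j<\mu$. As $\mu$ is regular, there is $\beta<\mu$ with
$$p<q_\beta\quad\text{on }C\cap j.$$
On $j\setminus C$ we have $q_{\beta+1}<q\leq p$, so there is $\alpha<\mu$ with
$$q_{\beta+1}<p_\alpha\quad\text{on }j\setminus C.$$
Hence $C\cap j=\{p_\alpha<q_{\beta+1}\}\cap j\in M$. Since $j$ was arbitrary, $C\in M$.

Keep $j,\alpha,\beta$ as above, let $\theta\in\pcf(j)$, and write $N=N_{j,\theta}$. By \eqref{eq:gamma} there are $s$ and $t$ in the $(j,\theta)$-scale with
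$$q_\beta\res j<_Ns<q_{\beta+1}\res j\qquad\text{and}\qquad p_\alpha\res j<_Nt<p_{\alpha+1}\res j.$$
Outside a set in $N$, we then have $t<p<q_\beta<s$ on $C\cap j$, and $s<q_{\beta+1}<p_\alpha<t$ on $j\setminus C$. But $s\leq_Nt$ or $t\leq_Ns$. In the first case $C\cap j\in N$, and in the second $j\setminus C\in N$.
\end{proof}

\begin{claim}\label{cl:atom}
For every proper ideal $I$ on $\mu$, some $C\in\mathcal A\setminus I$ is not the union of two disjoint members of $\mathcal A\setminus I$.
\end{claim}

\begin{proof}[Proof of claim]
Otherwise there are nonempty sets $C_r\in\mathcal A$, for $r\in{}^{<\omega}2$, such that $C_r$ is the disjoint union of $C_{r^\frown0}$ and $C_{r^\frown1}$. As $\cf(\mu)>\omega$, some $j<\mu$ meets all of them. By the definition of $\mathcal A$, the set $\pcf(C_r\cap j)$ is the disjoint union of $\pcf(C_{r^\frown0}\cap j)$ and $\pcf(C_{r^\frown1}\cap j)$. So one of these two sets has a smaller maximum than $\pcf(C_r\cap j)$. Iterating gives an infinite decreasing sequence of ordinals.
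\end{proof}

Call a proper $\sigma$-ideal $J$ on $\mu$ \emph{bad} if there is an amenable $k\in\Pi$ with $f<_Jk$ for all $f\in\Pi^M$. Suppose that the proposition fails. By the remark after Definition~\ref{def:dom}, there is a bad ideal. The intersection $I$ of all bad ideals is then a definable proper $\sigma$-ideal. Take $C$ as in Claim~\ref{cl:atom} and put
$$K:=\{B\s\mu\mid B\cap C\in I\}.$$
Since $C\in M$, this is again a definable proper $\sigma$-ideal.

For $p,q\in\mathcal G$, the sets $\{p<q\}$, $\{p=q\}$ and $\{q<p\}$ partition $\mu$, and they lie in $\mathcal A$ by Claim~\ref{cl:compare}. By the choice of $C$, exactly one of them is outside $K$. Therefore
\begin{equation}\label{eq:linear}
p<_Kq\quad\text{or}\quad p=_Kq\quad\text{or}\quad q<_Kp.\tag{$**$}
\end{equation}

Next we check that the definable set
$$\mathcal B:=\{p\in\mathcal G\mid f<_Kp\text{ for all }f\in\Pi^M\}$$
is nonempty. Choose a bad ideal $J$ with $C\notin J$, a function $k$ witnessing that $J$ is bad, and $p\in\mathcal G$ with $k\leq p$. Given $f\in\Pi^M$, Claim~\ref{cl:cofinal} provides $q\in\mathcal G\cap M$ with $f\leq q$. Then $q<_Jp$, so $\{q<p\}\cap C\notin J$. As $I\s J$, we get $\{q<p\}\notin K$. By \eqref{eq:linear}, $f\leq q<_Kp$. Thus $p\in\mathcal B$.

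Now let $p$ be a $<_K$-minimal element of $\mathcal B$, and let $\langle p_\alpha\mid\alpha<\mu\rangle$ be a chain with limit $p$. Put $\lambda=\sup_i\rho_i$ and
$$\mathcal F:=\bigl\{Z\s\lambda\bigm|\{i<\mu\mid Z\text{ contains no club of }p(i)\}\in K\bigr\}.$$
By \eqref{eq:linear}, any two minimal elements of $\mathcal B$ are equal modulo $K$. So $\mathcal F$ does not depend on the choice of $p$, and is definable. It is closed under binary intersections, because each $p(i)$ has uncountable cofinality. The sets $Y_\alpha=\bigcup_{\beta<\alpha}\ran(p_\beta)$ satisfy the hypotheses of Lemma~\ref{lem:thin}. Hence there is $W\in\mathcal F\cap M$ with $|W|^M\leq\nu$.

Define $f(i)=\sup(W\cap\rho_i)$. Then $f\in\Pi^M$, and $p\leq_Kf$ because $W\in\mathcal F$. This contradicts $p\in\mathcal B$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:fresh}]
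Assume Setup~\ref{setup:fresh}, and let $x$ be amenable. Choose a set $T\in M$ that contains $x\res i$ for all $i<\mu$, and an injection $\tau\in M$ of $T$ into an ordinal $\lambda$. The function $g(i):=\tau(x\res i)$ is amenable. We verify the hypothesis of Lemma~\ref{lem:descent} for $g$ and $\mathcal H={}^\mu(\lambda+1)\cap M$.

Let $h\in\mathcal H$ and $B=\{g<h\}\in M$. In $M$, choose for each $i\in B$ an increasing cofinal map $e_i\colon\rho_i\to h(i)$, where $\rho_i=\cf^M(h(i))$. (If $h(i)$ is a successor, then $\rho_i=1$.) For $i\in B$ let $k(i)<\rho_i$ be least with $g(i)\leq e_i(k(i))$, and put $k(i)=0$ for $i\notin B$. Then $k$ is amenable.

The restriction of $k$ to $\{i\in B\mid\rho_i\leq\nu\}$ is in $M$ by Lemma~\ref{lem:small}. Proposition~\ref{prop:dom} applies to its restriction to $\{i\in B\mid\rho_i>\nu\}$, once we fill the other coordinates with the cardinal $\nu^{+M}$ and the value $0$. Together these give functions $k_n\in M\cap\prod_{i\in B}\rho_i$, for $n<\omega$, such that each $i\in B$ satisfies $k(i)\leq k_n(i)$ for some $n$. Put $f_n(i)=e_i(k_n(i))$ for $i\in B$, and $f_n(i)=h(i)$ otherwise. Then $f_n\in\mathcal H$ and $B=\bigcup_n\{g\leq f_n<h\}$, as required.

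By Lemma~\ref{lem:descent} and $\cf(\mu)>\omega$, there is $h\in\mathcal H$ such that $D=\{g=h\}$ is unbounded in $\mu$. As $D\in M$, we conclude that $x=\bigcup_{i\in D}\tau^{-1}(h(i))\in M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:delta}]
Put $\mu=\cf(\kappa)$, let $\langle\kappa_i\mid i<\mu\rangle$ be increasing and cofinal in $\kappa$, and let $X\s\kappa$. Each proper initial segment of $x=\langle X\cap\kappa_i\mid i<\mu\rangle$ is coded by a bounded subset of $\kappa$, so it lies in $M$. Since $\mu<\kappa$, we have $\Pow(\mu)\s M$. By Theorem~\ref{thm:fresh}, $x$ is not fresh. So $x\in M$, and hence $X\in M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closure}]
The implication from left to right is clear. Assume that ${}^\omega\lambda\s M$ and $\Pow(\chi)\s M$, but ${}^\chi\lambda\nsubseteq M$. Let $\mu\leq\chi$ be least with ${}^\mu\lambda\nsubseteq M$, and then let $\eta\leq\lambda$ be least with ${}^\mu\eta\nsubseteq M$. Thus $\mu>\omega$ and $\eta>2$. Fix $f\in{}^\mu\eta\setminus M$. This sequence is fresh over $M$, while $\Pow(\mu)\s M$. To contradict Theorem~\ref{thm:fresh}, it suffices to show that $\mu$ is a regular cardinal.

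Let $\alpha<\eta$, so that ${}^\mu\alpha\in M$. If $M$ contained an injection $\eta\to{}^\mu\alpha$, then $f$ would be coded by a function $\mu\times\mu\to\alpha$, and so would be in $M$. Hence $|{}^\mu\alpha|^M<|\eta|^M$. It follows that $\eta$ is a limit ordinal. It also follows that the set $T$ of partial functions from $\mu$ to $\eta$ with bounded range is in $M$ and satisfies $|T|^M\leq\eta$.

The range of $f$ is unbounded in $\eta$, so $\cf(\eta)\leq\mu$. Let $\langle\eta_i\mid i<\cf(\eta)\rangle$ be cofinal in $\eta$. Then $\langle f\cap(\mu\times\eta_i)\mid i<\cf(\eta)\rangle$ is a sequence of members of $T$ that is not in $M$. The minimality of $\mu$ gives $\mu=\cf(\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zf}]
Both ${}^\omega\lambda$ and $\Pow(\chi)$ inject into ${}^\chi\lambda$, which gives one direction. For the other, let the parameter $w$ be a well-ordering of ${}^\omega\lambda\cup\Pow(\chi)$. Then both sets are contained in $M$. By Theorem~\ref{thm:closure} for $M$, so is ${}^\chi\lambda$, which is therefore well-orderable.
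\end{proof}

The same choice of parameter gives a distributive law for homogeneous forcing.

\begin{corollary}[ZFC]
If a weakly homogeneous forcing adds no function from $\omega$ to $\lambda$ and no subset of $\chi$, then it adds no function from $\chi$ to $\lambda$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:closure} in the extension, taking $w$ to be a ground model well-ordering of ${}^\omega\lambda\cup\Pow(\chi)$. By homogeneity, every function from $\chi$ to $\lambda$ that is definable from $w$ and ordinals lies in the ground model.
\end{proof}

\section{From countable to uncountable covering}\label{sec:cover}

In this section we work in ZFC. We no longer assume that $M$ contains any particular power set, so the atom used in Proposition~\ref{prop:dom} need not be definable. In place of a least upper bound we will find a small set inside which upper bounds can always be chosen.

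\begin{setup}
$\chi$ is an infinite cardinal with $\chi^{\aleph_0}=\chi$. A set is \emph{small} if it has size at most $\chi^+$. An ordinal $\lambda$ is \emph{adequate} if every countable subset of $\lambda$ is contained in a small set in $M$.
\end{setup}

By Hausdorff's formula $(\chi^+)^{\aleph_0}=\chi^+$, so the family of countable subsets of a small set is small.

\begin{lemma}\label{lem:adequate}
Let $\lambda$ be adequate.
\begin{enumerate}
\item Let $\mathcal F$ be a definable family of subsets of $\lambda$ that is closed under binary intersections and has a small member. Then some member of $\mathcal F$ is contained in a small set in $M$.
\item Every $\delta\leq\lambda$ with $\cf(\delta)\leq\chi^+$ has a small cofinal subset in $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply Lemma~\ref{lem:selection} with $\mathcal U$ the family of small subsets of $\lambda$ in $M$. If $Z_0$ is small, then so is $\cl(Z_0)$. Clause (2) follows from adequacy if $\cf(\delta)\leq\omega$. Otherwise apply (1) to the family of clubs of $\delta$.
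\end{proof}

\begin{proposition}\label{prop:dom2}
Let $\lambda$ be adequate, and let $A\in M$ be a small set of ordinals $\leq\lambda$, each of cofinality greater than $\chi^+$. Put $\Pi=\prod_{s\in A}s$. Then every $k\in\Pi$ that vanishes outside a set of size at most $\chi$ is countably dominated.
\end{proposition}

\begin{proof}
Call a proper $\sigma$-ideal $J$ on $A$ \emph{bad} if $A\setminus B\in J$ for some $B$ of size at most $\chi$, and $\Pi^M$ has a $<_J$-upper bound in $\Pi$. Suppose that the proposition fails. Then there is a bad ideal, and we let $I$ be the intersection of all of them.

Recursively, and for as long as possible, let $f_\xi$ be the first member of $\Pi^M$ that is $<_I$-above $f_\zeta$ for all $\zeta<\xi$. This gives a definable sequence $\langle f_\xi\mid\xi<\delta\rangle$ with no $<_I$-upper bound in $\Pi^M$. Since $\Pi^M$ is closed under $f\mapsto f+1$, the length $\delta$ is a limit ordinal. For a bad ideal $J$ put
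$$U_J:=\{k\in\Pi\mid f_\xi\leq_Jk\text{ for all }\xi<\delta\}.$$
This set is nonempty, upward closed in $\Pi$, and closed under countable pointwise minima.

Call $S\s\lambda$ \emph{closed} if $0\in S$ and $S$ contains its limit points below $\lambda$. For such $S$ and $k\in\Pi$, define $k^S\in\Pi$ by
$$k^S(s):=\max\{\beta\in S\mid\beta\leq k(s)\}.$$
We say that $S$ \emph{supports} $J$ if $k^S\in U_J$ for all $k\in U_J$. This property passes to closed supersets. Let $\mathcal F$ be the family of closed sets that support every bad ideal. It is definable.

\begin{claim}
$\mathcal F$ is closed under binary intersections.
\end{claim}

\begin{proof}[Proof of claim]
Let $S,S'\in\mathcal F$, let $J$ be bad, and let $k\in U_J$. Put $k_0=k$, $k_{2n+1}=k_{2n}^S$ and $k_{2n+2}=k_{2n+1}^{S'}$. This is a pointwise nonincreasing sequence in $U_J$, so its minimum $k_\omega$ is in $U_J$. At each coordinate the sequence is eventually constant, so $k_\omega$ takes values in $S\cap S'$. Thus $k_\omega\leq k^{S\cap S'}$, and $k^{S\cap S'}\in U_J$.
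\end{proof}

The next argument is modelled on Shelah's construction of least upper bounds (see \cite[\S2]{AM}).

\begin{claim}
$\mathcal F$ has a small member.
\end{claim}

\begin{proof}[Proof of claim]
Suppose first that $\delta$ has a small cofinal subset $D$. Let $S$ be a small closed set containing $\ran(f_\xi)$ for all $\xi\in D$. For $\xi\in D$, the inequality $f_\xi(s)\leq k(s)$ implies $f_\xi(s)\leq k^S(s)$. So $S\in\mathcal F$.

Now suppose that $\cf(\delta)>\chi^+$. There is a small family of subsets of $A$ of size at most $\chi$ that is cofinal among all such subsets. It therefore suffices to fix $B\s A$ with $|B|\leq\chi$, and to find a closed set of size at most $\chi$ that supports every bad ideal containing $A\setminus B$.

Assume that there is none. By recursion on $\alpha<\chi^+$, let $S_\alpha$ be the least closed set containing $k_\beta[B]$ for all $\beta<\alpha$. Then $|S_\alpha|\leq\chi$, so we can choose a bad ideal $J_\alpha$ containing $A\setminus B$, a function $k_\alpha\in U_{J_\alpha}$ and $\xi_\alpha<\delta$ with $\{k_\alpha^{S_\alpha}<f_{\xi_\alpha}\}\notin J_\alpha$.

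Take $\xi<\delta$ above all the $\xi_\alpha$. Since $f_{\xi_\alpha}<_{J_\alpha}f_\xi\leq_{J_\alpha}k_\alpha$, there is $s_\alpha\in B$ with
$$k_\alpha^{S_\alpha}(s_\alpha)<f_\xi(s_\alpha)\leq k_\alpha(s_\alpha).$$
Suppose that $\alpha<\beta$ and $s_\alpha=s_\beta=s$. Then $k_\alpha(s)$ is a member of $S_\beta$ greater than $k_\beta^{S_\beta}(s)$, so $k_\alpha(s)>k_\beta(s)$. As $|B|\leq\chi$, infinitely many of the $s_\alpha$ coincide. This gives an infinite decreasing sequence of ordinals.
\end{proof}

By Lemma~\ref{lem:adequate}(1), some $S\in\mathcal F$ is contained in a small set $W\in M$. The function $f(s)=\sup(W\cap s)$ belongs to $\Pi^M$. For every bad $J$ and $k\in U_J$ we have $k^S\leq f$, so $f\in U_J$. Hence $f_\xi\leq_If$ for all $\xi<\delta$. But then $f+1\in\Pi^M$ is a $<_I$-upper bound of our sequence, a contradiction.
\end{proof}

\begin{lemma}\label{lem:sigma}
If $\lambda$ is adequate, then every $X\s\lambda$ with $|X|\leq\chi$ is contained in a countable union of small members of $M$.
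\end{lemma}

\begin{proof}
For each small $W\in M$ with $\lambda\in W\s\lambda+1$, define $h_W$ on $X$ by $h_W(\beta)=\min(W\setminus\beta)$. Let $\mathcal H$ be the set of these functions, and let $g$ be the identity on $X$. Since $\{g=h_W\}=X\cap W$, it is enough to verify the hypothesis of Lemma~\ref{lem:descent}.

Fix $W$. The set $A=\{s\in W\mid\cf(s)>\chi^+\}$ is definable, so it is in $M$. Using Lemma~\ref{lem:adequate}(2), add to $W$ the first small cofinal subset of each $s\in W\setminus A$. This gives a small set $W'\in M$. For $s\in A$ put
$$k(s):=\sup\{\beta\in X\mid\beta<s=h_W(\beta)\}.$$
By Proposition~\ref{prop:dom2}, $k$ is countably dominated, say by functions $f_n\in M$ for $n<\omega$. Put $W_n=W'\cup\ran(f_n)$. If $\beta\in X$ and $\beta<s=h_W(\beta)$, then some $W_n$ meets the interval $[\beta,s)$. So $\{g<h_W\}=\bigcup_n\{g\leq h_{W_n}<h_W\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
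Let $\lambda$ be adequate. For countable $v\s\lambda$, let $d(v)$ be the first small subset of $\lambda$ in $M$ that contains $v$. For $Y\s\lambda$ put
$$\mathcal D(Y):=\{d(v)\mid v\s Y\text{ is countable}\}.$$
If $Y\in M$, then $\mathcal D(Y)\in M$. If $Y$ is small, then so is $\mathcal D(Y)$. Any countable subset $\{d(v_n)\mid n<\omega\}$ of $\mathcal D(\lambda)$ is contained in $\mathcal D(Y)$ for $Y=d(\bigcup_nv_n)$. Hence the ordinal $|\mathcal D(\lambda)|^M$ is adequate.

Let $X\s\lambda$ have size at most $\chi$. Then $|\mathcal D(X)|\leq\chi^{\aleph_0}=\chi$. By Lemma~\ref{lem:sigma}, transferred along a bijection in $M$, there are small sets $\mathcal D_n\s\mathcal D(\lambda)$ in $M$ with $\mathcal D(X)\s\bigcup_n\mathcal D_n$. Each $Y_n:=\bigcup\mathcal D_n$ is a small set in $M$.

We claim that some $Y_n$ contains $X$. Otherwise choose $\beta_n\in X\setminus Y_n$ for each $n$, and let $v=\{\beta_n\mid n<\omega\}$. Then $d(v)\in\mathcal D_n$ for some $n$, and $\beta_n\in d(v)\s Y_n$, a contradiction.
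\end{proof}

As in \cite{BCGHP}, we say that $(\HOD,V)$ has the \emph{cover property at $\lambda$} if every $X\s\lambda$ is contained in some $Y\in\HOD$ with $|Y|\leq|X|+\aleph_1$.

\begin{corollary}\label{cor:singular}
Let $\kappa$ be a singular cardinal of uncountable cofinality.
\begin{enumerate}
\item Let $\theta$ be an infinite cardinal with $\theta^{\aleph_0}<\kappa$. If every bounded subset of $\kappa$ of size at most $\theta$ is contained in a member of $\HOD$ of size at most $\theta$, then so is every subset of $\kappa$ of size at most $\theta$.
\item If $\theta^{\aleph_0}<\kappa$ for all cardinals $\theta<\kappa$, then $\kappa$ is not the least ordinal at which $(\HOD,V)$ fails to have the cover property.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), put $\chi=\theta^{\aleph_0}$. Countable subsets of $\kappa$ are bounded, so $\kappa$ is adequate. By Theorem~\ref{thm:cover}, any $X\s\kappa$ of size at most $\theta$ is contained in a set of ordinals $Y\in\HOD$ with $|Y|\leq\chi^+<\kappa$. The transitive collapse of $Y$ is a map in $\HOD$ that sends $X$ to a bounded subset of $\kappa$. Cover that subset and pull the cover back. For (2), apply (1) with $\theta=|X|+\aleph_1$ to each $X\s\kappa$ of size less than $\kappa$.
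\end{proof}

Suppose that $\delta$ is strongly compact and that Woodin's HOD hypothesis holds. Goldberg \cite[\S2]{Goldberg} proved that $\HOD$ then has the \emph{$\delta$-cover property}: every set of ordinals of size less than $\delta$ is contained in a member of $\HOD$ of size less than $\delta$. He deduced the $\eta$-cover property for all strong limit cardinals $\eta\geq\delta$. Theorem~\ref{thm:cover} gives more.

\begin{corollary}\label{cor:compact}
Assume that $\delta$ is strongly compact and that the $\HOD$ hypothesis holds. Then every set of ordinals $X$ with $|X|\geq\delta$ is contained in some $Y\in\HOD$ with $|Y|\leq|X|^+$. If $|X|$ is singular, we can take $|Y|=|X|$. In particular, $\HOD$ has the $\eta$-cover property for every limit cardinal $\eta\geq\delta$.
\end{corollary}

\begin{proof}
By Solovay's theorem \cite{Solovay}, every regular $\chi\geq\delta$ satisfies $\chi^{\aleph_0}=\chi$. For such $\chi$, the $\delta$-cover property makes every ordinal adequate. So Theorem~\ref{thm:cover} settles the case where $|X|$ is regular.

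Suppose that $\theta=|X|$ is singular. Then $\theta>\delta$, and by the regular case $\HOD$ has the $\theta$-cover property. Let $X\s\lambda$, and fix in $\HOD$ an enumeration $\langle y_\alpha\mid\alpha<\gamma\rangle$ of the subsets of $\lambda$ in $\HOD$ of size less than $\theta$. Since $X$ is a union of $\cf(\theta)$ sets of size less than $\theta$, there is $E\s\gamma$ with $|E|<\theta$ and $X\s\bigcup_{\alpha\in E}y_\alpha$. Cover $E$ by a set $E'\s\gamma$ in $\HOD$ of size less than $\theta$, and put $Y=\bigcup_{\alpha\in E'}y_\alpha$.
\end{proof}

\section{Open questions}\label{sec:open}

The results of Section~\ref{sec:fresh} assume nothing about cardinal arithmetic. Those of Section~\ref{sec:cover} still involve countable powers, which enter through the size of $\cl(Z)$ and of $\mathcal D(Y)$.

\begin{question}
Does Corollary~\ref{cor:singular} hold without its hypotheses on $\theta^{\aleph_0}$? For example, if $2^{\aleph_0}>\aleph_{\omega_1}$, can the cover property of $(\HOD,V)$ first fail at $\aleph_{\omega_1}$?
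\end{question}

Even when $\chi^{\aleph_0}=\chi$, Theorem~\ref{thm:cover} loses one cardinal. For this reason it does not settle \cite[Question~6.4]{BCGHP}, on removing the assumption of cardinal correctness. The simplest case that we cannot decide is the following.

\begin{question}
Assume GCH, and suppose that every countable set of ordinals is contained in a countable member of $\HOD$. By Theorem~\ref{thm:cover}, every set of ordinals of size $\aleph_1$ is contained in a member of $\HOD$ of size at most $\aleph_2$. Can $\aleph_2$ be replaced by $\aleph_1$?
\end{question}

\end{document}
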